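# Convergent analytical representation of the electron propagator in tightly focused laser fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** In [Phys. Rev. A **91**, 042118 (2015)], Di Piazza obtained Volkov-like scalar and spinor propagators in a focused laser field to first order in the inverse electron energy. Here, we determine the retarded propagators exactly. They are the limit of an explicit, Lorentz- and gauge-covariant sequence of contour integrals, whose first element is the Volkov-like expression. For a pulse of finite bandwidth the sequence converges everywhere, whatever the intensity and the focusing. In a domain which includes the high-energy regime we prove a pointwise error bound, which decreases geometrically and whose constants are independent of the field, of the mass, and of $\hbar$. The bound gives a condition for the accuracy of the Volkov-like propagator, and an example shows that a large electron energy alone is not sufficient.

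## I. Introduction

Calculations in the Furry picture of QED [1] require the electron states and the electron propagator in the background field. For a plane wave both are known exactly [2,3], and most of the theory of laser-electron collisions rests on them [4]. High intensities, however, are reached by tight focusing, for which no comparable solution is available.

Di Piazza addressed this problem for an electron whose energy $\varepsilon$ is much larger than $m\xi$ [5,6]. Here, $m$ and $e$ are the electron mass and charge, $\xi=|e|F_0/m\omega_0$ for a laser of amplitude $F_0$ and angular frequency $\omega_0$, and $c=1$. The main result of [6] is that, to first order in $1/\varepsilon$ and without quantum corrections in the exponent, the propagator has the Volkov form with a local dressed mass. The corresponding states were applied to first-order processes in [7]. Later work has provided WKB states built on exact classical trajectories [8], next-to-eikonal quark propagators in QCD [9], exact results for focused fields obtained from plane waves by complex conformal transformations [10], and numerical solutions of the Dirac equation on the light front [11].

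For general fields one also has the proper-time method [12] and the light-cone expansion of Hadamard, which converges locally for analytic coefficients [13,14]. The latter is not uniform in $\hbar$: even for a free particle it requires of the order of $m\tau/\hbar$ terms at an invariant distance $\tau$. Expanding the exponent of the kernel instead is an old idea [15,16], and we use it below. Recent resummations and off-diagonal expansions are found in [17]. Borel summability of the heat-kernel expansion for a class of vector potentials is proved in [18], and asymptotic semiclassical expansions for the Dirac equation are given in [19]. To our knowledge, none of these works gives a convergent approximation of the real-time propagator with a pointwise error controlled uniformly in $\hbar$ and in the intensity.

In the present paper we obtain such an approximation. In Section II we construct a phase and a spin factor by recurrence and estimate them to all orders. In Section III we prove that they give the exact retarded propagator, Eqs. (23)-(24), and we derive the error bound (29). In Section IV we recover the result of [6] and determine its accuracy. Section V contains the conclusions.

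## II. Proper-time phase and spin factor in a focused laser field

We use the metric $(+,-,-,-)$, the notation $\hat v=\gamma^\mu v_\mu$, and $\Pi_\mu=i\hbar\partial_\mu-eA_\mu$. As in [6], the spinor propagator is $G=(\hat\Pi+m)D$, where

$$
(\Pi^2-i\hbar\Omega-m^2)D(x,x')=\delta(x-x'),\qquad \Omega=\frac e4[\gamma_\mu,\gamma_\nu]F^{\mu\nu}. \tag{1}
$$

The scalar case corresponds to $\Omega=0$. We impose retarded boundary conditions. The propagator of [6] satisfies these conditions for positive light-cone momentum $p_+$, and advanced ones for negative $p_+$.

We fix $x'$, set $z=x-x'$, and write $\tau=\sqrt{z^2}$ for $z$ in the future light cone. The symbol $|\cdot|$ denotes the Euclidean norm of all components of a tensor in an arbitrary fixed frame, with the operator norm used for Dirac matrices. The letter $C$ denotes numerical constants, which may change from line to line but depend on no parameter.

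Let $\mathcal O$ be a convex open set containing the closed double cone with vertices $x'$ and $x$. Our only assumption on the real, smooth background is that for some length $L$

$$
F_0\equiv\bar F(L)<\infty,\qquad \bar F(r)=\sum_{j\ge0}\frac{r^j}{j!}\sup_{\mathcal O}|\partial^jF|. \tag{2}
$$

An absolutely convergent superposition of plane waves with bounded frequencies and arbitrary directions satisfies Eq. (2) for every $L$. For a laser pulse and $L\sim1/\omega_0$, the quantity $F_0$ is of the order of the peak amplitude.

Now, we introduce

$$
\Phi=\exp\left[-\frac{ie}{\hbar}\int_0^1dt\,z^\mu A_\mu(x'+tz)\right],\qquad b_\mu(z)=e\int_0^1dt\,t\,F_{\mu\nu}(x'+tz)z^\nu. \tag{3}
$$

Then $\Pi_\mu\Phi=\Phi(i\hbar\partial_\mu+b_\mu)$ and $(zb)=0$. After removing $\Phi$, the operator in Eq. (1) becomes $Q=(i\hbar\partial+b)^2-i\hbar\Omega-m^2$. A kernel $s^{-2}\exp(-iz^2/4\hbar s)\,u(s,z)$ solves the proper-time equation with generator $Q$ if

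$$
-i\hbar[s\partial_s+(z\partial)]u=sQu. \tag{4}
$$

We treat $u=\sum_n u_ns^n$, with $u_0=1$, as a formal power series. Its convergence at $s\ne0$ is never assumed. We set

$$
u=\exp[-i(m^2s+w)/\hbar]\,\Sigma,\qquad v_\mu=b_\mu+\partial_\mu w.
$$

Equation (4) is satisfied if

$$
\begin{aligned}
{}[s\partial_s+(z\partial)]w&=-s[v^2+i\hbar(\partial v)],\\
[s\partial_s+(z\partial)]\Sigma&=s[\Omega-2(v\partial)-i\hbar\Box]\Sigma.
\end{aligned} \tag{5}
$$

With $w_0=0$, $\Sigma_0=1$, $v_0=b$, and $v_n=\partial w_n$ for $n\ge1$, the coefficients of $s^n$ follow by quadratures:

$$
\begin{aligned}
w_{n+1}(z)&=-\int_0^1dt\,t^n\Big[\sum_{k=0}^n(v_kv_{n-k})+i\hbar(\partial v_n)\Big](tz),\\
\Sigma_{n+1}(z)&=\int_0^1dt\,t^n\Big[\Omega\Sigma_n-2\sum_{k=0}^n(v_k\partial)\Sigma_{n-k}-i\hbar\Box\Sigma_n\Big](tz).
\end{aligned} \tag{6}
$$

They are gauge-invariant polynomials in $\hbar$, and involve only the field and its derivatives on the straight segment from $x'$ to $x$. In the scalar case $\Sigma=1$. We denote by $w^{\rm cl}$ and $v^{\rm cl}$ the values of $w$ and $v$ at $\hbar=0$.

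Let $\langle\cdot\rangle=\int_0^1dt$ and

$$
P^\mu(t)=e\int_0^tdt'\,F^{\mu\nu}(x'+t'z)z_\nu,\qquad a=P-\langle P\rangle .
$$

Since $b(tz)=P(t)-t^{-1}\int_0^tP\,dt'$, an integration by parts gives

$$
w_1^{\rm cl}=\delta m^2\equiv-\langle a^2\rangle,\qquad M^2\equiv m^2+\delta m^2. \tag{7}
$$

Inside the light cone $\delta m^2\ge0$, because $(az)=0$.

We now estimate all the coefficients. For a function of $z$ we define

$$
[f](r)=\sum_{j\ge0}\frac{r^j}{j!}\max_{0\le t\le1}|(\partial^jf)(tz)|.
$$

We apply this definition to each coefficient of $s$ and $\hbar$, and write $\preceq$ for inequality of all coefficients of $r$, $s$, and $\hbar$. The Leibniz rule gives $[fg]\preceq[f][g]$, also if indices of $f$ are contracted with indices of $g$. Moreover, $[\partial f]=\partial_r[f]$, and a trace with the metric costs at most a factor of two. Equation (3) and the inequality $|\Omega|\le|e|(|\mathbf E|+|\mathbf B|)\le|eF|$ give

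$$
[b]\preceq\bar b\equiv\tfrac12|e|(|z|+r)\bar F(r),\qquad[\Omega]\preceq2\partial_r\bar b .
$$

Thus, Eq. (6) implies

$$
\begin{aligned}
{}[w]&\preceq\int_0^sds\,\big([v]^2+2\hbar\partial_r[v]\big),\qquad [v]\preceq\bar b+\partial_r[w],\\
[\Sigma]&\preceq1+2\int_0^sds\,\big((\partial_r\bar b)[\Sigma]+[v]\partial_r[\Sigma]+\hbar\partial_r^2[\Sigma]\big).
\end{aligned} \tag{8}
$$

Define $\bar v$ by $\bar v=\bar b(r+2s\bar v)$, and put $\bar w=\int_0^r\bar b\,dr+\int_0^s\bar v^2ds$ and $\bar\Sigma=1+2s\partial_r\bar v$. These series have non-negative coefficients and satisfy

$$
\partial_r\bar w=\bar v,\qquad\partial_s\bar w=\bar v^2,\qquad\partial_s\bar\Sigma=2\partial_r(\bar v\bar\Sigma).
$$

The operator $E=\exp(2\hbar s\partial_r^2)$ obeys $(Ef)(Eg)\preceq E(fg)$ on series with non-negative coefficients, because the mixed derivatives only add non-negative terms. Therefore $E\bar w$, $E\bar v$, and $E\bar\Sigma$ satisfy Eq. (8) with the inequalities reversed. By induction on the power of $s$,

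$$
[w]\preceq E\bar w,\qquad[v]\preceq E\bar v,\qquad[\Sigma]\preceq E\bar\Sigma. \tag{9}
$$

By Lagrange's inversion formula, the coefficients of $s^k$ in $\bar w$, $\bar v$, and $\bar\Sigma$ are, respectively,

$$
\frac{2^k\partial_r^{k-1}\bar b^{\,k+1}}{(k+1)!},\qquad\frac{2^k\partial_r^{k}\bar b^{\,k+1}}{(k+1)!},\qquad\frac{2^k\partial_r^{k}\bar b^{\,k}}{k!},
$$

where $\partial_r^{-1}=\int_0^rdr$. Let

$$
\beta=\bar b(L)=\tfrac12|e|F_0(|z|+L),\qquad c_{kl}=l!\left(\frac{4\beta}{L}\right)^k\left(\frac{32}{L^2}\right)^l .
$$

We use $\partial_r^j\bar b^N(0)\le j!\,\beta^N/L^j$ and the trinomial inequality $(k+2l)!\le2^k16^lk!\,(l!)^2$. For the coefficients of $s^{k+l}\hbar^l$, with $k+l\ge1$ in the case of $w$, we obtain

$$
|w^{(k,l)}|\le\frac{\beta Lc_{kl}}{k+2l},\quad|v^{(k,l)}|\le\beta c_{kl},\quad|\Sigma^{(k,l)}|\le c_{kl},\quad|\partial\Sigma^{(k,l)}|\le\frac{k+2l+1}{L}c_{kl}. \tag{10}
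$$

These bounds hold whenever $x'+z\in\mathcal O$. Equation (9) at $\hbar=0$ also shows that $w^{\rm cl}$ converges to a function which is analytic for small $s$ and for arguments close to the segment.

The classical phase is divided by $\hbar$, and we need a finer estimate for it, in terms of the local quantity $\delta m^2$ rather than of the peak field. We claim that there is a numerical constant $\theta_0>0$ such that, for $z$ inside the future cone, $w^{\rm cl}$ is holomorphic and

$$
|\partial_sw^{\rm cl}-\delta m^2|\le\delta m^2\qquad\text{for}\quad\theta\equiv4\beta|s|/L\le\theta_0. \tag{11}
$$

In order to prove this, let $s$ first be small and positive. By Eq. (5), the function $S=z^2/4s+w^{\rm cl}$ solves the Hamilton-Jacobi equation $\partial_sS+p^2=0$, with $p=\partial S+b$. Its characteristics obey $dZ/ds'=2p$ and $dp^\mu=eF^{\mu\nu}dZ_\nu$, and they conserve $p^2$. Write the characteristic with $Z(s)=z$ as $Z(\sigma s)=\sigma X(\sigma)$. Then

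$$
\frac{dX}{d\sigma}=\frac{2s}{\sigma}\,v^{\rm cl}(\sigma s,\sigma X),
$$

which is regular at $\sigma=0$ because $v^{\rm cl}(0,0)=0$. Hence the characteristic starts at $Z=0$, and it tends to the straight segment in the $C^1$ norm as $s\to0$.

We introduce the null vector $\kappa^\mu=(1,-\mathbf z/|\mathbf z|)/(z^0+|\mathbf z|)$, choosing any direction if $\mathbf z=0$. It satisfies $(\kappa z)=1$ and $|\kappa|\le\sqrt2/|z|$. The index $\perp$ denotes the part orthogonal to $z$ and $\kappa$. From $(az)=0$ we have

$$
\delta m^2=\langle\mathbf a_\perp^2+\tau^2(\kappa a)^2\rangle. \tag{12}
$$

We parametrize the characteristic by $t=(\kappa Z)\in[0,1]$, and put $g=s^{-1}ds'/dt$ and $\zeta=p-z/2s$. Then $\dot Z=2sgp$, $\langle g\rangle=1$, and $\langle g\zeta\rangle=0$. The equations of motion give

$$
g=\frac1{1+2s(\kappa\zeta)},\qquad\dot Z=z+2sg\,\zeta_\perp+\alpha\kappa,\qquad Z(0)=0, \tag{13}
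$$

$$
2\alpha=\tau^2\left(\frac{g^2}{\langle g^2\rangle}-1\right)+4s^2g^2\left(\boldsymbol\zeta_\perp^2-\frac{\langle g^2\boldsymbol\zeta_\perp^2\rangle}{\langle g^2\rangle}\right), \tag{14}
$$

$$
\zeta=\mathcal P-\frac{\langle g\mathcal P\rangle}{\langle g\rangle},\qquad\mathcal P^\mu(t)=e\int_0^tdt'\,F^{\mu\nu}(x'+Z)\dot Z_\nu. \tag{15}
$$

Equation (14) follows from $\dot Z^2=\tau^2+2\alpha-4s^2g^2\boldsymbol\zeta_\perp^2=4s^2g^2p^2$, with the constant $p^2$ fixed by $\langle\alpha\rangle=0$. We insert this value of $p^2$ into $\partial_sw^{\rm cl}=\tau^2/4s^2-p^2$ and use $\langle g^2\rangle-1=\langle(g-1)^2\rangle$. The result is

$$
\partial_sw^{\rm cl}=\frac{\langle g^2[\boldsymbol\zeta_\perp^2+\tau^2(\kappa\zeta)^2]\rangle}{\langle g^2\rangle}. \tag{16}
$$

Now, for complex $s$, we read Eqs. (13)-(15) as a fixed-point problem for continuous complex functions $\zeta$ with $\max|\zeta|\le4|e|F_0|z|$. For small $\theta$ we have on this ball $|g-1|\le C\theta$ and $|\dot Z-z|\le C\theta\min(|z|,L)$. The curve therefore stays within a complex distance $L/2$ of the segment, where Eq. (2) gives $|F|\le F_0$ and $|\partial F|\le CF_0/L$.

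The right-hand side of Eq. (15) is then at most $2|e|F_0|z|(1+C\theta)$, so the ball is mapped into itself. A variation $\delta\zeta$ changes $g$ by at most $C|s|\max|\delta\zeta|/|z|$ and $\dot Z$ by at most $C|s|\max|\delta\zeta|$. It therefore changes the right-hand side of Eq. (15) by at most $C\theta\max|\delta\zeta|$. For $\theta$ below a numerical constant the map is a contraction, and its fixed point is holomorphic in $s$. For small positive $s$ the fixed point is the characteristic, so that Eq. (16) and $\langle g\rangle=1$ extend to the whole disk.

Finally, let $\|\zeta\|_*^2=\langle|\boldsymbol\zeta_\perp|^2+\tau^2|(\kappa\zeta)|^2\rangle$, so that $\|a\|_*=\delta m\equiv\sqrt{\delta m^2}$. Equations (13)-(14) give $\langle|\dot Z-z|\rangle\le C|s|\,\|\zeta\|_*$, and then $\max|\mathcal P-P|\le C\theta\|\zeta\|_*$. From the identity

$$
\zeta-a=(\mathcal P-P)-\langle g(\mathcal P-P)\rangle-\langle(g-1)a\rangle
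$$

we obtain $\|\zeta-a\|_*\le C\theta(\|\zeta\|_*+\delta m)$, and hence $\|\zeta-a\|_*\le C\theta\,\delta m$. Comparing Eqs. (12) and (16) gives $|\partial_sw^{\rm cl}-\delta m^2|\le C\theta\,\delta m^2$, which proves Eq. (11). By Cauchy's inequality,

$$
n|w_n^{\rm cl}|\le\delta m^2\left(\frac{4\beta}{\theta_0L}\right)^{n-1}. \tag{17}
$$

## III. Exact retarded propagator in a focused laser field

The factor $l!$ in Eq. (10) allows the series for $w$ and $\Sigma$ to diverge at every $s\neq0$. We show that they nevertheless determine the propagator exactly. For this purpose we use a norm on formal series, in the spirit of the formal norms of [20]. Given $\rho,\lambda>0$, we define

$$
\|f\|=\sum_{n\ge0}|f_n|\rho_n^n,\qquad\rho_n=\min\left(\rho,\frac{\lambda^2}{\hbar n}\right),\qquad q=\frac{4\beta\rho}{L}+\frac{32\lambda^2}{L^2}, \tag{18}
$$

with $\rho_0=\rho$. Since $\rho_n$ does not increase with $n$, we have $\|fg\|\le\|f\|\|g\|$, and the series of finite norm form a Banach algebra.

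For $l\le n$ we have $l!(\hbar\rho_n)^l\le\lambda^{2l}$. Summing Eq. (10) over $k+l=n$, we find

$$
\begin{gathered}
|\Sigma_n|\rho_n^n\le q^n,\qquad|v_n|\rho_n^n\le\beta q^n,\qquad|\partial\Sigma_n|\rho_n^n\le\frac{2n+1}{L}q^n,\\
|w_n^{\rm cl}|\rho_n^n\le\beta Lq^n,\qquad|w_n-w_n^{\rm cl}|\rho_n^n\le4\hbar q^n.
\end{gathered} \tag{19}
$$

In the last inequality we used $c_{kl}/(k+2l)\le16c_{k,l-1}/L^2$ for $l\ge1$. If $q<1$, then $w$, $\Sigma$, $u$, and their gradients have finite norm.

We also introduce the functional

$$
\Lambda[f]=\sum_{n\ge1}\frac{f_n\,(z^2)^{n-1}}{(4i\hbar)^n(n-1)!}. \tag{20}
$$

For large $n$ we have $|f_n|\le\|f\|(\hbar n/\lambda^2)^n$, and $n^n/n!\le3^n$. Hence the series converges geometrically for $|z^2|<4\lambda^2/3$, and both $\Lambda[f]$ and $\Lambda[f/s]$ are continuous in $f$. If $f$ is holomorphic near $s=0$, the residue theorem gives

$$
\Lambda[f]=\frac1{4i\hbar}\oint\frac{ds}{2\pi i\,s^2}\exp\left(-\frac{iz^2}{4\hbar s}\right)f(s), \tag{21}
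$$

and the same formula holds for $f/s$.

Now, assume that $\tau\le L/6$. We take $\lambda=L/6$, and $\rho$ so small that $q<1$ uniformly in a neighborhood of the double cone. This is possible for any field strength.

With $\Theta$ the step function, let $R_0=\Theta(z^0)\delta(z^2)$ and $R_n=\Theta(z^0)\Theta(z^2)(z^2)^{n-1}/(n-1)!$. These distributions satisfy $\Box R_0=2\pi\delta(z)$ and, for $n\ge1$, $\partial_\mu R_n=2z_\mu R_{n-1}$ and $\Box R_n=4nR_{n-1}$ [13]. Also, $(b\partial)R_n=0$ for all $n\geq0$, because $R_n$ is Lorentz invariant and $b$ is an antisymmetric matrix applied to $z$. Thus,

$$
Q(u_nR_n)=(Qu_n)R_n-4\hbar^2R_{n-1}[n+(z\partial)]u_n,
$$

where for $n=0$ the last term is replaced by $-2\pi\hbar^2\delta(z)$. Equation (4) states that $Qu_{n-1}=-i\hbar[n+(z\partial)]u_n$, so the following sum telescopes:

$$
Q\sum_{n=0}^N\frac{u_nR_n}{(4i\hbar)^n}=-2\pi\hbar^2\delta(z)-i\hbar[(z\partial)+3-N]\frac{u_{N+1}R_N}{(4i\hbar)^N}. \tag{22}
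$$

The last fraction tends to zero geometrically and uniformly, so the last term tends to zero as a distribution. Up to the factor $-\Phi/2\pi\hbar^2$, the infinite sum therefore solves Eq. (1) in the past of a point slightly later than $x$, and it is supported in the future cone of $x'$. Such a solution is unique [13]. We conclude that

$$
D(x,x')=-\frac{\Phi\,\Theta(z^0)}{2\pi\hbar^2}\big[\delta(z^2)+\Theta(z^2)V\big],\qquad V=\Lambda[u]. \tag{23}
$$

Let $w^{[K]}$ and $\Sigma^{[K]}$ be the polynomials obtained by keeping the powers of $s$ up to $K\ge1$. They converge in norm to $w$ and $\Sigma$. Since the exponential, the product, and $\Lambda$ are continuous, Eq. (21) gives our first main result:

$$
\boxed{\;V=\lim_{K\to\infty}V_K,\qquad V_K=\frac1{4i\hbar}\oint\frac{ds}{2\pi i\,s^2}\exp\left[-\frac i\hbar\left(\frac{z^2}{4s}+m^2s+\sum_{n=1}^Kw_ns^n\right)\right]\sum_{n=0}^K\Sigma_ns^n.\;} \tag{24}
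$$

The contour is any positively oriented loop around the origin, and the only condition is $\tau\le L/6$. Since $V_K$ does not depend on $L$, for a field of finite bandwidth Eqs. (23)-(24) hold for all $x$ and $x'$.

Inside the cone the spinor propagator is $G=-\Phi Y/2\pi\hbar^2$, with $Y=(i\hbar\hat\partial+\hat b+m)V$. Equation (19) permits termwise differentiation, which gives

$$
Y=\Lambda\left[\exp[-i(m^2s+w)/\hbar]\left(\frac{\hat z}{2s}+\hat v+m+i\hbar\hat\partial\right)\Sigma\right]. \tag{25}
$$

The quantity $Y_K=(i\hbar\hat\partial+\hat b+m)V_K$ is given by the same expression with truncated series, so $Y_K\to Y$. The terms of $D$ and $G$ concentrated on the cone involve only $u_0$ and $u_1$, and are exact already for $K=1$.

Next, we determine the rate of convergence. For a given point inside the cone we now choose

$$
\lambda=\max\left(\tau,\frac\hbar M\right),\qquad\rho=\frac\lambda M,\qquad\text{so that}\qquad q=2|e|F_0\rho\left(1+\frac{|z|}L\right)+\frac{32\lambda^2}{L^2}. \tag{26}
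$$

We also set

$$
y=\frac{M\lambda}\hbar\ge1,\qquad\varphi=\frac{\rho\,\delta m^2}\hbar,\qquad\mathcal N=\frac{M^2}{\hbar^2y^{3/2}}=\frac{1}{\hbar\rho\sqrt y}.
$$

Then $\rho_n=\rho\min(1,y/n)$. The quantity $\varphi$ measures the phase due to the mass dressing. Up to a numerical factor, $\mathcal N$ is the envelope of the function $V$ for a free particle of mass $M$.

Let $\tilde w=w^{\rm cl}-\delta m^2s$. If $q$ is below a numerical constant, then $\tau\le L/6$, and Eq. (17) gives $|\partial_s\tilde w|\le M^2/4$ and $\rho|\partial_s^2\tilde w|\le M^2/4$ for $|s|\le\rho$. Since $\tilde w$ is real on the real axis, the phase $\Psi=\tau^2/4s+M^2s+\tilde w$ satisfies

$$
\operatorname{Im}\Psi=\left(\mu(s)-\frac{\tau^2}{4|s|^2}\right)\operatorname{Im}s,\qquad\tfrac34M^2\le\mu(s)\le\tfrac54M^2 .
$$

We claim that the integrals $I_n=\oint ds\,s^{n-2}\exp(-i\Psi/\hbar)$ obey

$$
|I_n|+\rho|I_{n-1}|\le\frac{C\rho_n^n}{\rho\sqrt y},\qquad n\ge0. \tag{27}
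$$

There are three cases.

(a) If $n\ge y$, we integrate over $|s|=\rho_n/4$, where $|\operatorname{Im}\Psi|\le\hbar n$. This gives $|I_n|\le8\pi n(3/4)^n\rho_n^n/y\rho$. The bound for $\rho|I_{n-1}|$ has an additional factor $4n/y$.

(b) If $n=0$ and $y=1$, we integrate over $|s|=\rho$, where $|\operatorname{Im}\Psi|\le5\hbar/4$.

(c) If $n<y$ and $y>1$, then $\rho_n=\rho=\tau/M$. We use the upper semicircle of radius $\rho/3$, the lower semicircle of radius $\rho$, and the two real segments joining them. On the semicircles $\operatorname{Im}\Psi\le-\hbar y|\sin\arg s|/3$, so they contribute at most $C\rho^{n-1}/y$. On the segments $\Psi$ is real and $|\partial_s^2\Psi|\ge\hbar y/4\rho^2$. Van der Corput's lemma [21] states that $|\int f\exp(i\psi)\,ds|\le C\max|f|/\sqrt{\min|\psi''|}$ for real $\psi$ and monotone $f$. Thus the segments contribute at most $C\rho^{n-1}/\sqrt y$. The same argument applies to $I_{n-1}$.

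This proves Eq. (27). Let $h=\exp[-i(m^2s+w^{\rm cl})/\hbar]$. By continuity $\Lambda[hf]=\sum_nf_n\Lambda[hs^n]$, and Eqs. (21) and (27) give

$$
|\Lambda[hf]|+\rho\,|\Lambda[hf/s]|\le C\mathcal N\|f\|. \tag{28}
$$

The large classical phase has dropped out of the right-hand side. We now write

$$
V-V_K=\Lambda\Big[h\exp[-i(w-w^{\rm cl})/\hbar]\Big(\Sigma-\exp[i(w-w^{[K]})/\hbar]\,\Sigma^{[K]}\Big)\Big].
$$

By Eqs. (17) and (19), $\|w-w^{\rm cl}\|\le C\hbar$, $\|\Sigma^{[K]}\|\le C$, $\|\Sigma-\Sigma^{[K]}\|\le Cq^{K+1}$, and

$$
\frac{\|w-w^{[K]}\|}\hbar\le\sum_{n>K}\left[\varphi\left(\frac q{\theta_0}\right)^{n-1}+4q^n\right].
$$

We insert these bounds into Eq. (28). Equation (25) is treated in the same way, using the bounds on $v$ and $\partial\Sigma$ in Eq. (19) and $\hbar/L\le M$. This gives our second main result. *There is a numerical constant $C$ such that, whenever $Cq<1$, for every $K\ge1$*

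$$
\boxed{\;|V-V_K|+\frac{|Y-Y_K|}{\mathcal E}\le C\mathcal N\,[\exp(\Delta_K)-1],\qquad\Delta_K=(Cq)^K(\varphi+q).\;} \tag{29}
$$

Here $\mathcal E=|z|/\rho+M+\beta$, which for $|z|\ge L$ is of the order of the electron energy $z^0/\rho$.

The bound is pointwise and holds up to the light cone. An error of order $\epsilon\ll1$ relative to the envelope is reached with $K\simeq\ln[(\varphi+q)/\epsilon]/\ln(1/Cq)$ terms. This number grows only logarithmically as $\hbar\to0$.

## IV. Accuracy of the Volkov-like propagator

For a source-free field $(\partial b)=0$, so that $w_1=\delta m^2$ and $\Sigma_1=\langle\Omega(x'+tz)\rangle$. Integrating Eq. (24) over $|s|=\tau/2M$, we obtain

$$
V_1=-\frac{M}{2\hbar\tau}J_1\left(\frac{M\tau}\hbar\right)+\frac{\langle\Omega\rangle}{4i\hbar}J_0\left(\frac{M\tau}\hbar\right), \tag{30}
$$

where $J_n$ are Bessel functions.

Let $z$ be almost lightlike and directed along the unit vector $\mathbf n$. Then $\dot{\mathbf a}_\perp\approx ez^0(\mathbf E+\mathbf n\times\mathbf B)_\perp$, and hence $\mathbf a_\perp\approx-e(\boldsymbol{\mathcal A}_\perp-\langle\boldsymbol{\mathcal A}_\perp\rangle)$, where $\boldsymbol{\mathcal A}_\perp$ is the effective potential of [6]. Equation (12) reduces to the mass correction $e^2(\langle\boldsymbol{\mathcal A}_\perp^2\rangle-\langle\boldsymbol{\mathcal A}_\perp\rangle^2)$ found there. Thus Eq. (30) is the covariant form of the result of [6], with the Hankel function replaced by the Bessel function appropriate to retarded boundary conditions.

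As a check, consider a plane wave with null wave vector $k$. Both $w_1$ and $\Sigma_1$ then depend on $z$ only through $(kz)$. Moreover, $(kb)=0$, and the product of two values of $\Omega$ vanishes. Equation (6) gives $w_n=\Sigma_n=0$ for $n\ge2$. Therefore $V=V_1$, which is the Volkov propagator [3,12].

For other fields, the leading classical correction follows from the characteristic of Section II. As a function of $\sigma=s'/s$, it obeys $d^2Z/d\sigma^2=2seF\,dZ/d\sigma$, and $\partial_sw^{\rm cl}=-\int_0^1d\sigma\,(dZ/d\sigma-z)^2/4s^2$. Iterating the equation of motion twice and integrating by parts, we find

$$
w_2^{\rm cl}=2e\big\langle\eta^\mu\big[F_{\mu\nu}a^\nu+z^\nu(\eta\partial)F_{\mu\nu}\big]\big\rangle,\qquad\eta(t)=\int_0^ta\,dt', \tag{31}
$$

with the field evaluated on the segment. This term contains the longitudinal fields and the gradients produced by focusing.

We can now state when Eq. (30) is sufficient. Let $L=1/\omega_0$, $\xi\gtrsim1$, and $\varepsilon=z^0/\rho$, and consider a segment in the focal region. Over a short interval $z^0\sim1/\xi\omega_0$, Eq. (26) gives $q\sim m/\varepsilon$. Thus Eq. (29) applies to ultra-relativistic electrons even if $\varepsilon<m\xi$. Over a laser period we have instead

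$$
q\sim\frac{m\xi}\varepsilon,\qquad\varphi q\sim\frac{(m\xi)^3}{\hbar\omega_0\,\varepsilon^2}. \tag{32}
$$

The condition $\varepsilon\gg m\xi$ of [6] therefore guarantees the geometric convergence of $V_K$. Equation (29) guarantees the accuracy of $V_1$ if, in addition, $\varphi q\ll1$. This second condition is much more restrictive. For $m\xi=80$ MeV, $\varepsilon=4$ GeV, and $\hbar\omega_0=1.5$ eV, the two ratios in Eq. (32) are $0.02$ and about $2\times10^4$.

The second condition cannot be omitted. Consider a circularly polarized plane wave counterpropagating to $\mathbf z$, together with a constant magnetic field $B$ along $\mathbf z$ [22]. Let the segment span exactly one period, and let $B$ be a fixed fraction of the wave amplitude. In Eqs. (13)-(15) we then have $g=1$ and $\dot{\boldsymbol\zeta}_\perp=\dot{\mathbf a}_\perp+2se\,\boldsymbol\zeta_\perp\times\mathbf B$, where $\mathbf a_\perp$ rotates with angular velocity $2\pi$. Hence $\boldsymbol\zeta_\perp=\mathbf a_\perp/(1\mp eBs/\pi)$, with the sign fixed by the helicity, and Eq. (16) gives

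$$
w^{\rm cl}=\frac{\delta m^2\,s}{1\mp eBs/\pi}. \tag{33}
$$

This agrees with Eq. (31), and shows that the geometric ratio in Eq. (17) is optimal up to a constant.

Now let $q\to0$ with $\xi\ge1$, keeping the phase $\vartheta=w_2^{\rm cl}\rho^2/4\hbar$ fixed and nonzero. Then $\varphi$ is of order $1/q$, so that $y\to\infty$ and $\Delta_2\to0$. On the circle $s=(\rho/2)\exp(i\phi)$, the integrand of $V_2$ is that of $V_1$ multiplied by $\exp[-i\vartheta\exp(2i\phi)]$. The other differences are of order $q$, together with their derivatives in $\phi$, by Eq. (19). The stationary points are $\phi=0$ and $\phi=\pi$, and at both of them the extra factor equals $\exp(-i\vartheta)$. Stationary phase and Eq. (29) give

$$
V=\exp(-i\vartheta)\,V_1+o(\mathcal N). \tag{34}
$$

For $\vartheta=\pi$ the Volkov-like propagator has the wrong sign, although $m\xi/\varepsilon\to0$.

## V. Conclusions and outlook

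We have expressed the exact retarded scalar and spinor propagators in an analytic background as the limit of the contour integrals (24). Their coefficients follow from the field on a straight segment, without solving for classical trajectories or choosing a light-cone direction. For laser pulses of finite bandwidth the representation converges for arbitrary focusing, intensity, and separation. Its first element is the Volkov-like propagator of [6]. For small $q$, Eq. (29) controls all further classical, spin, and quantum corrections, and it identifies the parameter $\varphi q$ which limits that first approximation. The advanced propagators follow by time reversal.

Two limitations remain. First, we have not evaluated the numerical constant in Eq. (29), so the figures quoted below Eq. (32) indicate scaling only. Second, in a general background the Feynman propagator differs from the retarded one by a solution of the homogeneous equation which depends on the vacuum state. We have not estimated this term. Doing so is the next step toward mass and polarization operators with controlled errors in tightly focused beams.

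## References

[1] W. H. Furry, Phys. Rev. **81**, 115 (1951).

[2] D. M. Volkov, Z. Phys. **94**, 250 (1935).

[3] L. S. Brown and T. W. B. Kibble, Phys. Rev. **133**, A705 (1964).

[4] A. Fedotov *et al.*, Phys. Rep. **1010**, 1 (2023).

[5] A. Di Piazza, Phys. Rev. Lett. **113**, 040402 (2014).

[6] A. Di Piazza, Phys. Rev. A **91**, 042118 (2015), arXiv:1501.06475.

[7] A. Di Piazza, Phys. Rev. Lett. **117**, 213201 (2016); Phys. Rev. A **95**, 032121 (2017).

[8] A. Di Piazza, Phys. Rev. D **103**, 076011 (2021), arXiv:2102.06692.

[9] T. Altinoluk, G. Beuf, A. Czajka, and A. Tymowska, Phys. Rev. D **104**, 014019 (2021).

[10] T. Adamo, A. Ilderton, and A. Noble, arXiv:2605.14751.

[11] G. Torgrimsson, arXiv:2612.45277.

[12] J. Schwinger, Phys. Rev. **82**, 664 (1951).

[13] F. G. Friedlander, *The Wave Equation on a Curved Space-Time* (Cambridge University Press, 1975).

[14] F. Finster, arXiv:hep-th/9809019.

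[15] E. S. Fradkin, Nucl. Phys. **76**, 588 (1966).

[16] Y. Fujiwara, T. A. Osborn, and S. F. J. Wilk, Phys. Rev. A **25**, 14 (1982); F. H. Molzahn and T. A. Osborn, J. Math. Phys. **27**, 88 (1986); F. H. Molzahn, T. A. Osborn, and S. A. Fulling, Ann. Phys. (N.Y.) **204**, 64 (1990).

[17] S. A. Franchino-Viñas *et al.*, arXiv:2312.16303 and arXiv:2511.03315; V. O. Guba and A. V. Reznichenko, arXiv:2609.10640.

[18] T. Hargé, arXiv:1302.0604.

[19] V. G. Bagrov, V. V. Belov, and A. Yu. Trifonov, arXiv:quant-ph/9806017; O. Matte and C. Warmt, arXiv:1010.1433.

[20] L. Boutet de Monvel and P. Krée, Ann. Inst. Fourier **17**, 295 (1967).

[21] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, Sec. 1.2.

[22] P. J. Redmond, J. Math. Phys. **6**, 1163 (1965).
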